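\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\kk}{{\mathbf k}}
\newcommand{\C}{{\mathbf C}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\EE}{\widehat{\mathcal E}}
\newcommand{\Kh}{\widehat{K}}
\newcommand{\dd}{\partial}
\newcommand{\dt}{\partial_t}
\newcommand{\al}{\alpha}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\hot}{\,\widehat{\otimes}\,}
\newcommand{\DR}{{\rm DR}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\an}{{\rm an}}
\newcommand{\simto}{\buildrel\sim\over\longrightarrow}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\bigskip\noindent}
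\newcommand{\sub}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\ms}{\par\medskip}
\begin{document}
\title[Kontsevich's formula without regularity]
{Kontsevich's formula for vanishing cycles of arbitrary holonomic
D-modules and of formal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Kontsevich's formula expresses the formal twisted de Rham cohomology of a
function in terms of its vanishing cycles. We extend it from regular
holonomic D-modules on complex varieties to all holonomic D-modules on
smooth varieties and smooth formal schemes in characteristic zero. The new
terms are the local Fourier transforms of Deligne's irregular nearby
cycles. The formula comes from an isomorphism of D-modules, valid also on
complex manifolds, which we prove by a Levelt-Turrittin theorem for
connections with holonomic coefficients. For a formal function which need
not converge, we deduce the formula in its original topological form.
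\end{abstract}
\maketitle

\sect{Introduction}
Let $\kk$ be an algebraically closed field of characteristic $0$, and $X$
a smooth formal scheme over $\kk$. By this we mean a quasi-compact formal
scheme which is locally the completion of a smooth variety along a closed
subvariety, so that smooth varieties are included. Let
$f\in\Gamma(X,\OO_X)$, and let $\M$ be a holonomic $\D_X$-module. No
regularity is assumed, either on $X$ or at infinity. Set
$$u:=\dt^{-1},\qquad\Kh:=\kk((u)),$$
and let $\Kh\lan t\ran$ be generated by $\Kh$ and $t$ with
$[t,a]=u^2\dd_ua$. We study the de Rham cohomology of
$\M\otimes_{\OO_X}\OO_X((u))^f$, where $^f$ indicates that the connection
is $\nabla-u^{-1}df$ and that $t$ acts as $f+u^2\dd_u$.

Two kinds of $\Kh\lan t\ran$-modules will occur. For a vector space $H$
with an endomorphism $S$, and for $c\in\kk$, put
$$\EE(H,S)_c:=H((u)),\qquad t(hu^j)=c\,hu^j+(S+j)h\,u^{j+1}.$$
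Next, let $W$ be a simple connection over $\kk((t))$ of positive slope. It
can be written as $\kk((z))$ with $t=z^e$ and $t\dt=e^{-1}z\dd_z+g$, where
$g\in\kk[z^{-1}]$ is not constant. We fix such a presentation for each
isomorphism class. If $N$ is a nilpotent endomorphism of $H$, put
$$\EE^W(H,N)_c:=H((z)),\qquad t=c+z^e,\qquad
\dt=z^{-e}(e^{-1}z\dd_z+g+N).$$
Here $\dt$ is bijective with topologically nilpotent inverse, and this
defines the action of $\Kh$. The result is the local Fourier transform of
$H\otimes W$, see (1.3).

Let $\phi_{f-c}\M$ be the vanishing cycle $\D_X$-module of Kashiwara [Kas]
and Malgrange [Mal], with its operator $S=\dt(t-c)$. Let
$\psi^W_{f-c}\M$ be the unipotent nearby cycle module of
$(f-c)^*W^{\vee}\otimes\M$, with its nilpotent operator $N$. The latter are
the irregular nearby cycles of Deligne [De2]. Both are recalled in (1.4).

\sub{Theorem~1.} {\it For every holonomic $\M$ and every $i$, there is a
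canonical isomorphism of $\Kh\lan t\ran$-modules
$$\begin{aligned}
H^i_{\DR}\bigl(X,\M\otimes_{\OO_X}\OO_X((u))^f\bigr)={}&
\bigoplus_{c\in\kk}\EE\bigl(H^i_{\DR}(X,\phi_{f-c}\M),S\bigr)_c\\
&\oplus\bigoplus_{c\in\kk}\bigoplus_W
\EE^W\bigl(H^i_{\DR}(X,\psi^W_{f-c}\M),N\bigr)_c.
\end{aligned}$$
The sums are finite, and both sides are finite dimensional over $\Kh$.}
\ms
Suppose that $X$ is a complex variety and $\M$ is regular. Then the
$\psi^W_{f-c}\M$ vanish (see [Tey]), and the comparison theorems identify
$H^i_{\DR}(X,\phi_{f-c}\M)$ with the topological vanishing cohomology, the
monodromy being $T=\exp(-2\pi\sqrt{-1}\,S)$. We thus recover the formula
conjectured by Kontsevich, which was proved by Sabbah [Sab1] for regular
connections and by Sabbah and Saito [SaSa] for regular holonomic modules.
Without regularity the second sum is needed, and the first one is no longer
topological, see (3.5).

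The proofs in [Sab1], [SaSa] use a compactification, a resolution of
singularities and the passage to analytic sheaves. We use none of these for
Theorem~1. The formula already holds before the de Rham functor is applied,
provided that one completes with $\D_X((u))$ in place of $\OO_X((u))$. Let
$\M[\dt]^f$ be the direct image of $\M$ by the graph embedding, and set
$$\mu_f\M:=\D_X((u))\otimes_{\D_X[\dt]}\M[\dt]^f.$$

\sub{Theorem~2.} {\it Let $X$ be as above or a complex manifold, and let
$\M$ be holonomic. The asymptotic expansions defined in $(1.4)$ induce an
isomorphism of $\D_X((u))\lan t\ran$-modules
$$\mu_f\M\simto\bigoplus_{c\in\kk}\Bigl(\EE(\phi_{f-c}\M,S)_c\oplus
\bigoplus_W\EE^W(\psi^W_{f-c}\M,N)_c\Bigr).$$
Locally on $X$ only finitely many summands are nonzero.}

\sub{Corollary~1.} {\it Under the same hypotheses,
$\DR\bigl(\M\otimes_{\OO_X}\OO_X((u))^f\bigr)$ is canonically isomorphic,
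in the derived category of sheaves of $\Kh\lan t\ran$-modules on $X$, to
the direct sum of the complexes $\DR(\phi_{f-c}\M)\otimes_{\kk}\kk((u))$
and $\DR(\psi^W_{f-c}\M)\otimes_{\kk}\kk((z))$, with the actions given by
the formulas above.}
\ms
These isomorphisms are functorial, so they apply termwise to bounded
complexes of holonomic modules. Corollary~1 extends the local analytic
theorem of [SaSa] and the sheaf-theoretic version of Schefers [Sch], both
of which assume regularity. For $X={\mathbf A}^1$ and $f=x$, Theorem~2 is
essentially the microlocal stationary phase formula of Garc\'\i a L\'opez
[Ga]. The finiteness of the set of $W$ is due to Deligne [De2] in the
algebraic case. In the analytic case see [Sab2] for supports of dimension
two, and [Tey] for a bound on the slopes.

The proof of Theorem~2 is local. It takes place over the rings
$D=R\lan\dd_1,\dots,\dd_n\ran$ described in (1.1), and has two main steps.
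A {\it lattice} in a $D((u))$-module is a finitely generated
$D[[u]]$-submodule which generates it.

\sub{Proposition~1.} {\it If $M$ is a holonomic $D$-module, then $\mu_fM$
has a lattice $L$ such that $L/uL$ is holonomic over $D$.}
\ms
Lattices of this kind are familiar from deformation quantization [KaSc],
[DGS], and from the finiteness theorem of R\k{a}czka [Ra] for rigid
analytic varieties. They allow us to treat $\mu_fM$ as a formal connection
in one variable whose coefficients are holonomic modules. The symbol
$\hot$ below is defined in (1.2).

\sub{Proposition~2.} {\it Let $E$ be a $D((u))\lan t\ran$-module having a
lattice $L$ with $L/uL$ holonomic. Then there is a canonical finite
decomposition
$$E=\bigoplus_G\Psi_G(E)\hot G,$$
where $G$ runs through the simple connections over $\Kh$, and each
$\Psi_G(E)$ is a holonomic $D$-module with a nilpotent endomorphism.}
\ms
It then remains to identify the summands. This is done by a universal
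property, as Arinkin [Ar] does in dimension one.

According to [SaSa], Kontsevich proposed his formula in response to the
problem, raised in [KoSo1], of defining vanishing cycles for a function on
a smooth formal scheme. In that setting Theorem~1 takes the following form.

\sub{Theorem~3.} {\it Let $X$ be a smooth formal scheme with underlying
reduced scheme $Z$, and let $f\in\Gamma(X,\OO_X)$.

{\rm (i)} If $\M$ is a vector bundle with any integrable connection, then
the second sum in Theorem~$1$ vanishes.

{\rm (ii)} Let $\kk=\C$. The complexes
$\varphi_{f-c}\C_X:=\DR^{\an}(\phi_{f-c}\OO_X)[1]$ on $Z^{\an}$ are
constructible. If $X$ is the completion of a smooth variety and $f$ extends
to a holomorphic function near $Z^{\an}$, they are the restrictions to
$Z^{\an}$ of the topological vanishing cycle complexes. For every $f$,
convergent or not,
$$H^i_{\DR}\bigl(X,\OO_X((u))^f\bigr)=\bigoplus_{c\in\C}
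\EE\bigl(H^{i-1}(Z^{\an},\varphi_{f-c}\C_X),S\bigr)_c.$$}

Berkovich [Be] constructs vanishing cycles of formal schemes by logarithmic
geometry, and compares the cohomology he obtains with the de Rham
cohomology of the generic fiber. Our proof of Theorem~3 uses logarithmic
complexes on a resolution, as in [Be] and [St]. We have not compared
$\varphi_{f-c}\C_X$ with the complexes of [Be].

Formal schemes also allow us to drop the exactness of $df$.

\sub{Corollary~2.} {\it Let $\omega$ be a closed algebraic $1$-form on a
smooth complex variety $X$, and let $\M$ be holonomic. Let $\widehat X$ be
the completion of $X$ along $Z:=\{x\mid\omega_x\in\Ch(\M)\}$. Then
$\omega=df$ on $\widehat X$ for a unique formal function $f$ vanishing on
$Z$. The de Rham cohomology of
$\bigl(\M\otimes_{\OO_X}\OO_X((u)),\nabla-u^{-1}\omega\bigr)$ on $X$ is
given by the right-hand side of Theorem~$1$ for $\widehat X$ and $f$.}
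\ms
For constant coefficients, comparisons of this type are studied in
[KoSo2]; see also [GuSa].

Section~1 contains the preliminaries and the universal property of the
asymptotic expansions. Section~2 proves Propositions~1 and 2 and Theorem~2.
We pass to de Rham complexes in Section~3, and treat formal functions and
closed forms in Section~4.

\sub{Notation.} De Rham complexes are not shifted: they lie in degrees
$0,\dots,n$, where $n=\dim X$. Their hypercohomology is $H^i_{\DR}$. For a
sheaf $\F$, we denote by $\F((u))$ the sheaf associated with
$U\mapsto\F(U)((u))$. We fix a set $\Lambda$ of representatives of
$\kk/\Z$ containing $0$. For $\kk=\C$ we take
$\Lambda=\{-1<{\rm Re}\,\al\le0\}$, which gives the normalization of
[SaSa].

\sect{1. Formal connections and asymptotic expansions}
This section collects what we need about holonomic modules and formal
connections. Its main result is the universal property (1.5.1).

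\sub{1.1.~Admissible rings.}
Let $A$ be either the ring of a smooth affine variety with \'etale
coordinates $x_1,\dots,x_n$, or the ring $\OO(\Delta)$ of functions
holomorphic near a closed polydisk $\Delta\subset\C^n$, which is noetherian
[Fr]. We call $R$ {\it admissible} if it is the completion of such an $A$
along an ideal $I$, possibly zero. Then $R$ is regular and noetherian. At
each maximal ideal the residue field is $\kk$, and the $x_i$ minus their
values form a regular system of parameters. So $R$ belongs to the class of
rings studied in [MeNa]. Put $\dd_i=\dd/\dd x_i$ and
$D=R\lan\dd_1,\dots,\dd_n\ran$.

The stalks of the sheaves in Theorem~2 are inductive limits of the
corresponding modules over admissible rings, obtained from small affine
open sets or closed polydisks. The transition maps between these rings are
flat. We may therefore work with rings, using the following known facts.

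\ms\noindent(1.1.1)\quad Let $B$ be $D$, $D[u]$ or $D[u,u^{-1}]$, with the
order filtration. For a finitely generated $B$-module $Q\ne0$, the
codimension of $\Ch(Q)\subset{\rm Spec}\,\Gr B$ is the least $j$ with
$\Ext^j_B(Q,B)\ne0$. The multiplicity at a prime of height $j$ is additive
on modules of codimension $\ge j$. See [Bj, Appendices III, IV].

\ms\noindent(1.1.2)\quad A finitely generated $D$-module $M$ is
{\it holonomic} if ${\rm codim}\,\Ch(M)\ge n$. Then $M$ has finite length,
and $\kk(s)\otimes_{\kk}M$ has finite length over $\kk(s)\otimes_{\kk}D$.
See [MeNa, \S\S1--2].

\ms\noindent(1.1.3)\quad A finitely generated $D[f^{-1}]$-module whose
characteristic variety has codimension $\ge n$ is holonomic over $D$. Each
of its elements $m$ satisfies an equation $b(s)mf^s\in D[s]\,mf^{s+1}$ with
$0\ne b\in\kk[s]$. See [MeNa, Th.~3.1.1, 3.2.1].
\ms
We deduce that
$${\rm End}_D(M)=\kk\quad\hbox{if $M$ is simple and holonomic.}
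\leqno(1.1.4)$$
Let $h$ be an endomorphism. Then $s-h$ is injective on
$\kk(s)\otimes_{\kk}M$, hence bijective by (1.1.2). Its cokernel is
$\kk(s)\otimes_{\kk[s]}M$, where $s$ acts by $h$. So $h$ is algebraic over
$\kk$, and is a scalar by Schur's lemma.

\sub{1.2.~Connections with coefficients.}
A {\it connection} over $\kk((y))$ is a finite dimensional vector space
with an operator $\theta=y\nabla_{\dd_y}$. For $y=u$ this is the same as a
finite dimensional $\Kh\lan t\ran$-module, with $\theta=\dt t$.

Let $B$ be $\kk$ or $D$, and let $\Psi$ be a $B$-module with a nilpotent
endomorphism $N$. For a connection $G$, set
$$\Psi\hot G:=\Psi((y))\otimes_{\kk((y))}G,\qquad
\theta:=(y\dd_y+N)\otimes1+1\otimes\theta.$$
The theorem of Turrittin and Levelt [Le] says the following. Every
indecomposable connection has the form
$\bigl(\kk[N]/(N^m)\bigr)\hot G$ with $G$ simple. Every simple connection
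has the form
$$G=\kk((z)),\qquad y=z^e,\qquad\theta=e^{-1}z\dd_z+g,\qquad
g\in\kk[z^{-1}].\leqno(1.2.1)$$
Its slope is $q/e$, where $q$ is the degree of $g$ in $z^{-1}$, and $e=1$
if $g$ is constant.

For $G$ simple and any $B((y))$-module $E$ with an operator $\theta$
satisfying the Leibniz rule, define
$$\Psi_G(E):=\bigcup_m\Ker\bigl(\theta^m\,\big|\,
G^{\vee}\otimes_{\kk((y))}E\bigr),\qquad N:=\theta.$$
For simple $G,G'$ we have
$$\Psi_G(\Psi\hot G')=\begin{cases}\Psi&\hbox{if }G=G',\\
0&\hbox{if }G\not\cong G'.\end{cases}\leqno(1.2.2)$$
To see this, write $G^{\vee}\otimes G'=\kk((y))\oplus H$ in the first case,
with $H$ the traceless part, and put $H=G^{\vee}\otimes G'$ in the second.
By Schur's lemma $\theta$ is injective on $H$. Applying linear forms on
$\Psi$, we see that $\theta-N$ is injective on $\Psi\hot H$. So is
$\theta$, because $N$ is nilpotent and commutes with it. On $\Psi((y))$ the
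generalized kernel of $\theta$ is $\Psi$, and (1.2.2) follows.

This has two consequences. For a connection $E$, the theorem of Turrittin
and Levelt can be restated as the bijectivity of the evaluation map
$$\bigoplus_G\Psi_G(E)\hot G\simto E.\leqno(1.2.3)$$
Also, if $\Psi$ is finitely generated over $B$, then $\Psi\hot G$ is
generated by $\Psi\otimes_{\kk}G$ over $B((y))$, and we get:

\ms\noindent(1.2.4)\quad Every $B((y))$-linear map
$\Psi\hot G\to\Psi'\hot G'$ commuting with $\theta$ is zero if
$G\not\cong G'$. If $G=G'$, it is $h\hot1$ for a unique $B[N]$-linear map
$h:\Psi\to\Psi'$.

\sub{1.3.~Local Fourier transform.}
We recall the description of Bloch and Esnault [BlEs], see also [Ar]. Let
$W$ be as in (1.2.1) with $y=t$ and $q>0$. On $\Psi\hot W=\Psi((z))$ the
operator $\dt$ maps $z^a\Psi[[z]]$ bijectively onto
$z^{a-e-q}\Psi[[z]]$. Thus $\Psi\hot W$ is a $B((u))\lan t\ran$-module,
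namely $\EE^W(\Psi,N)_0$. In this way a connection over $\kk((t))$ with
positive slopes becomes a connection over $\Kh$ with the same topology. We
denote this functor by $\F$.

In the other direction, take $y=u$ and $0<q<e$ in (1.2.1). Then
$t=u\theta$ raises the order in $z$ by exactly $e-q$, and we obtain a
connection over $\kk((t))$. By (1.2.1), the slopes are positive if and only
if $\theta$ has a topologically nilpotent inverse. They are less than $1$
if and only if $y\theta$ is topologically nilpotent. The operators $\theta$
for $t$ and for $u$ differ by $1$. Hence $\F$ is an equivalence from the
connections over $\kk((t))$ with positive slopes to the connections over
$\Kh$ with slopes in $(0,1)$.

We need a version with coefficients. Fix $m$ and put $C=\kk[N]/(N^m)$.

\ms\noindent(1.3.1)\quad There are an automorphism $\sigma$ of $C$ and
isomorphisms of $D((u))\lan t\ran$-modules
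$\Psi\hot W\cong\Psi^{\sigma}\hot\F W$, functorial in the
$D\otimes C$-module $\Psi$. Here $\Psi^{\sigma}$ is $\Psi$ with the action
of $C$ twisted by $\sigma$.
\ms
The connection $\F(C\hot W)$ is indecomposable of length $m$, with all
constituents $\F W$. So it is isomorphic to $C\hot\F W$. By (1.2.4) both
have endomorphism ring $C$, and the isomorphism is therefore semilinear for
an automorphism of $C$. Now $\Psi\hot W$ is the projective limit of the
modules $\Psi\otimes_C\bigl((C\hot W)/U\bigr)$, where $U$ runs through the
open $C$-submodules, and the same holds for $\F W$. This gives (1.3.1).

\sub{1.4.~Vanishing cycles and expansions.}
We take $c=0$; the general case is obtained by replacing $f$ and $t$ with
$f-c$ and $t-c$. Put $D'=D[t]\lan\dt\ran$. For a holonomic $D$-module $M$,
let $P=M[\dt]^f$ be the $D'$-module defined by
$$\dd_i(m\dt^j)=(\dd_im)\dt^j-(\dd_if)m\dt^{j+1},\qquad
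t(m\dt^j)=fm\dt^j-jm\dt^{j-1}.$$
The operator $t-f$ is locally nilpotent on $P$.

Let $V$ be the decreasing filtration of $D'$ for which $t$, $\dt$, $D$ have
weights $1$, $-1$, $0$. As in [Kas], [Mal], it follows from (1.1.3) that
$P$ has a unique good filtration $V$ such that $t\dt$ has a minimal
polynomial on $\Gr_V^aP$ with roots in $\Lambda+a$. The functors $\Gr_V^a$
are exact, and commute with the flat extensions of admissible rings.

Let $P^{\al}$ be the generalized $\al$-eigenspace of $t\dt$ in $P/V^aP$ for
$a\gg0$. It is a finitely generated $D$-module on which $f$ is locally
nilpotent, and $\Gr_VP=\bigoplus_{\al}P^{\al}$. Write $p_{\al}\in P^{\al}$
for the component of $p\in P$. For given $p$ and $\al$ we have
$p_{\al+j}=0$ if $j\ll0$. Moreover
$$t:P^{\al}\to P^{\al+1}\ \hbox{ and }\ \dt:P^{\al+1}\to P^{\al}\
\hbox{ are bijective for }\al\ne-1.\leqno(1.4.1)$$
If $t$ is bijective on $P$, then $t:P^{-1}\to P^0$ is bijective as well,
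since $tV^aP=V^{a+1}P$ for $a\gg0$. The kernel and cokernel of
$P\to P[t^{-1}]$ are $t$-torsion, so that
$$P^{\al}=P[t^{-1}]^{\al}\quad\hbox{for }\al\notin\Z_{<0}.\leqno(1.4.2)$$

Define
$$\phi_fM:=\bigoplus_{\al\in\Lambda}P^{\al-1},\qquad S:=\dt t.$$
By (1.4.1), the localization of $\Gr_VP$ with respect to $\dt$ is
$(\phi_fM)[u,u^{-1}]$, where $P^{\al-1+j}$ maps to $P^{\al-1}u^j$. Sending
$p$ to the sum of the images of its components gives a $D'$-linear map
$$\eta:P\to\EE(\phi_fM,S)_0.$$

For $W$ as in (1.2.1) with $y=t$, let $W_0=\kk[z,z^{-1}]\subset W$, and let
$W_0^{\vee}$ be its dual over $\kk[t,t^{-1}]$. Put
$M_W=f^*W_0^{\vee}\otimes_RM$, which is holonomic by (1.1.3). Then
$P_W:=W_0^{\vee}\otimes_{\kk[t]}P$ is $M_W[\dt]^f$. Define
$$\psi_f^WM:=(P_W)^0,\qquad N:=t\dt.$$
Since $t$ is bijective on $P_W$, we have a $D'$-linear map
$P_W\to(\psi_f^WM)((t))$ sending $p$ to $\sum_{j\in\Z}(t^{-j}p_j)\,t^j$.
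By duality it corresponds to a $D'$-linear map
$$\eta_W:P\to(\psi_f^WM)\hot W.$$
The maps $\eta$ and $\eta_W$ are the {\it asymptotic expansions} of
Theorem~2.

\sub{1.5.~The universal property.}
For $\al\in\Lambda$ let $G_{\al}=(\Kh,u\dd_u+\al)$. Then
$\EE(\phi_fM,S)_0$ is the direct sum of the $P^{\al-1}\hot G_{\al}$ with
$N=S-\al$. Let $\eta_{\al}$ be the corresponding component of $\eta$. We
claim that for every $D$-module $\Psi$ with a nilpotent endomorphism $N$,
composition with $\eta_{\al}$ and $\eta_W$ gives bijections
$$\begin{aligned}
\Hom_{D[N]}(P^{\al-1},\Psi)&\simto\Hom_{D'}(P,\Psi\hot G_{\al}),\\
\Hom_{D[N]}(\psi_f^WM,\Psi)&\simto\Hom_{D'}(P,\Psi\hot W).
\end{aligned}\leqno(1.5.1)$$

Let $\gamma:P\to\Psi\hot G_{\al}=\Psi((u))$ be $D'$-linear. Since $V^aD'$
maps $u^b\Psi[[u]]$ into $u^{a+b}\Psi[[u]]$ and $V$ is good, there is $d$
with $\gamma(V^aP)\subset u^{a-d}\Psi[[u]]$ for all $a$. So the component
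$P\to\Psi u^j$ of $\gamma$ vanishes on $V^aP$ for $a\gg0$. It commutes with
$t\dt$, which acts on $\Psi u^j$ as $\al-1+j+N$. Hence it factors uniquely
through $P^{\al-1+j}$. Thus the maps $\gamma$ correspond to the graded
$D'$-linear maps
$$\bigoplus_{j\in\Z}P^{\al-1+j}\to\Psi[u,u^{-1}].$$
As $\dt$ is invertible on the target, we may replace the source by its
localization $P^{\al-1}[u,u^{-1}]$. The graded maps are then the
$D[N]$-linear maps $P^{\al-1}\to\Psi$. This proves the first bijection.

For the second, we have
$\Hom_{D'}(P,\Psi\hot W)=\Hom_{D'}\bigl(P_W,\Psi((t))\bigr)$. The same
argument identifies this with the space of graded maps from
$\bigoplus_j(P_W)^j=(\psi_f^WM)[t,t^{-1}]$ to $\Psi[t,t^{-1}]$, and the
claim follows.

\sect{2. Decomposition of the formal microlocalization}
We now prove Propositions~1 and 2, and combine them with (1.5.1) to obtain
Theorem~2. Since $u$ is central, the ring $D[[u]]$ is noetherian and flat
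over $D[u]$, and its finitely generated modules are $u$-adically complete.

\sub{2.1.~Proof of Proposition~1.}
We may assume $M\ne0$. The localization of $P$ with respect to $\dt$ is
$M[u,u^{-1}]$, on which $\dd_i$ acts as $\dd_i-u^{-1}\dd_if$. The twist has
order $0$. So this is a finitely generated $D[u,u^{-1}]$-module with
characteristic variety $\Ch(M)\times{\mathbf G}_m$, of codimension $\ge n$.

Let $L_0\subset M[u,u^{-1}]$ be the $D[u]$-submodule generated by a finite
set of generators of $M$, and put $j={\rm codim}\,\Ch(L_0)$. Consider
$$0\to L_0\buildrel u\over\to L_0\to L_0/uL_0\to0.$$
By additivity, $L_0/uL_0$ has multiplicity $0$ at every prime of height
$j$. So it has codimension $\ge j+1$, and
$\Ext^j_{D[u]}(L_0/uL_0,D[u])=0$ by (1.1.1). It follows that $u$ is
injective on the nonzero module $\Ext^j_{D[u]}(L_0,D[u])$. This module thus
remains nonzero after inverting $u$. Applying (1.1.1) to
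$L_0[u^{-1}]=M[u,u^{-1}]$, we get $j\ge n$.

The characteristic variety of $L_0/uL_0$ therefore has codimension $\ge n$
inside the hypersurface $u=0$. In other words $L_0/uL_0$ is holonomic over
$D$. By flatness, $L=D[[u]]\otimes_{D[u]}L_0$ is a lattice in $\mu_fM$, and
$L/uL=L_0/uL_0$. Proposition~1 is proved.

\sub{2.2.~Proof of Proposition~2.}
We reduce to (1.2.3) by means of an exact functor to vector spaces. Let
$Q_1,\dots,Q_r$ be the distinct simple constituents of $L/uL$. Let
${\mathcal C}$ be the category of $D$-modules of finite length having only
these constituents, and let $J$ be the injective hull of
$Q_1\oplus\dots\oplus Q_r$. For $Q\in{\mathcal C}$ put
$$F(Q):=\Hom_{\kk}\bigl(\Hom_D(Q,J),\kk\bigr).$$
This functor is exact and $\kk$-linear. By (1.1.4), $\dim F(Q)$ is the
length of $Q$.

For a closed $D$-submodule $Y$ of some $u^{-a}L$, we have
$Y/(Y\cap u^bL)\in{\mathcal C}$, and we put
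$$F(Y):=\varprojlim_bF\bigl(Y/(Y\cap u^bL)\bigr).$$
If $F(Y)$ is finite dimensional, the lengths of these quotients are
bounded. Then $Y\cap u^bL=0$ for $b\gg0$, so that $Y\in{\mathcal C}$ and
the two definitions agree. By exactness, $F(L)$ is a free $\kk[[u]]$-module
of finite rank, and $F(L)/u^bF(L)=F(L/u^bL)$. Set
$$F(E):=\varinjlim_aF(u^{-a}L)=F(L)[u^{-1}].$$

Let $E'$ be another $D((u))$-module with a lattice $L'$ such that
$L'/uL'\in{\mathcal C}$. Let $h:E\to E'$ be a $D$-linear map such that
$h(u^bL)\subset u^{b-d}L'$ for some $d$ and all $b$. It induces
$F(h):F(E)\to F(E')$, and we claim
$$F\bigl(u^{-a}L\cap\Ker\,h\bigr)=u^{-a}F(L)\cap\Ker\,F(h).
\leqno(2.2.1)$$
Put $Y=u^{-a}L\cap\Ker\,h$, and let $Y_b$ be the kernel of
$u^{-a}L/u^bL\to u^{-a-d}L'/u^{b-d}L'$. By completeness
$Y=\varprojlim Y_b$. The $Y_b$ have finite length, so they satisfy the
Mittag-Leffler condition, with stable images $Y/(Y\cap u^bL)$. Hence
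$F(Y)=\varprojlim F(Y_b)$. This is the right-hand side of (2.2.1) by the
exactness of $F$.

The operator $\theta=u^{-1}t$ on $E$ is a map of this type, by the Leibniz
rule and the finite generation of $L$. By functoriality $F(E)$ is a
connection over $\Kh$, and $F(G^{\vee}\otimes E)=G^{\vee}\otimes F(E)$ for
any connection $G$. Take $G$ simple, and apply (2.2.1) to $\theta^m$ on
$G^{\vee}\otimes E$. The right-hand sides increase with $a$ and $m$, and
for $a,m\gg0$ they equal the finite dimensional space $\Psi_G(F(E))$. So
the corresponding submodules $Y$ belong to ${\mathcal C}$, and have
constant length for $a,m\gg0$. Their union is $\Psi_G(E)$. We conclude that
$$\Psi_G(E)\in{\mathcal C},\qquad F(\Psi_G(E))=\Psi_G(F(E)).
\leqno(2.2.2)$$
In particular $\Psi_G(E)=0$ for all but finitely many $G$.

As $\Psi_G(E)$ is finitely presented over $D$, we have
$\Psi_G(E)((u))=D((u))\otimes_D\Psi_G(E)$. Evaluation thus defines a
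$D((u))\lan t\ran$-linear map
$$\varepsilon:E_1:=\bigoplus_G\Psi_G(E)\hot G\to E.$$
By (2.2.2), $F(\varepsilon)$ is the isomorphism (1.2.3) for $F(E)$. So
$\varepsilon$ is injective by (2.2.1). Choose a lattice $L_1\subset E_1$
with $\varepsilon(L_1)\subset L$, and put $Q=L/\varepsilon(L_1)$. By
exactness the length of $Q/u^bQ$ is at most the dimension of
$F(L)/F(\varepsilon)F(L_1)$, which is finite. Hence $u^bQ=u^{b+1}Q$ for
$b\gg0$, and $u^bQ=0$ by Nakayama's lemma. So $\varepsilon$ is surjective,
and Proposition~2 is proved.

\sub{2.3.~Proof of Theorem~2.}
The action of $t$ on $\mu_fM$ is
$t(b\otimes p)=u^2\dd_ub\otimes p+b\otimes tp$. For any
$D((u))\lan t\ran$-module $E$, extension of scalars gives
$$\Hom_{D((u))\lan t\ran}(\mu_fM,E)=\Hom_{D'}(P,E).\leqno(2.3.1)$$
By Propositions~1 and 2, $\mu_fM$ is a finite direct sum of modules
$E_G=\Psi_G\hot G$ with $\Psi_G$ holonomic.

Let ${\mathcal T}_G$ be the full category of $D((u))\lan t\ran$-modules
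isomorphic to some $\Psi\hot G$ with $\Psi$ finitely generated over $D$. By
(1.2.4) and (2.3.1), the map $P\to E_G$ is initial among the $D'$-linear
maps from $P$ to objects of ${\mathcal T}_G$. We determine this initial
object according to the slope of $G$.

Suppose the slope is greater than $1$. In the notation of (1.2.1), the
operator $t=u\theta$ on $\Psi\hot G=\Psi((z))$ lowers the order in $z$ by
exactly $q-e>0$, whereas $f$ does not lower it. So $t-f$ is injective on
$\Psi\hot G$. Since it is locally nilpotent on $P$, every map
$P\to\Psi\hot G$ vanishes. Hence $E_G=0$.

Suppose the slope is at most $1$, and let $c$ be the coefficient of
$z^{-e}$ in $g$. Replacing $f$ and $t$ with $f-c$ and $t-c$, we may assume
that the slope is less than $1$. Then $G$ is either $G_{\al}$ for a unique
$\al\in\Lambda$, or $\F W$ for a unique simple $W$ of positive slope. In
the first case $\eta_{\al}$ is initial, by (1.2.4) and (1.5.1). In the
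second case (1.3.1) and (1.2.4) show that the objects of ${\mathcal T}_G$
are the modules $\Psi\hot W$, and that the morphisms between them are the
maps $h\hot1$. So $\eta_W$ is initial by (1.5.1).

Thus the map on $\mu_fM$ induced by $\eta_{\al}$ or $\eta_W$ sends the
corresponding summand $E_G$ isomorphically onto its target. It kills the
other summands by (1.2.4). This proves Theorem~2, including the finiteness,
over an admissible ring. The modules and maps of (1.4) are compatible with
restriction, so the statement for sheaves follows by passing to stalks.

The proof also shows that $\phi_fM$ and $\psi_f^WM$ are holonomic. The same
is true of $P^0$, which by (1.4.2) is isomorphic to a direct summand of
$\phi_f(M[f^{-1}])$.

\sect{3. De Rham complexes}
Here we derive Corollary~1 and Theorem~1 from Theorem~2. The only
additional input is the finiteness of de Rham cohomology, which we prove
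for formal schemes in (3.3).

\sub{3.1.~Comparison of the two completions.}
For every $D[\dt]$-module $P$ the natural map
$$\DR\bigl(R((u))\otimes_{R[\dt]}P\bigr)\to
\DR\bigl(D((u))\otimes_{D[\dt]}P\bigr)\leqno(3.1.1)$$
is a quasi-isomorphism. Both sides are exact in $P$ by flatness, commute
with direct sums, and lie in degrees $0,\dots,n$. Taking a free resolution,
we may therefore assume $P=D[\dt]$. The two sides are then the Koszul
complexes of left multiplication by the $\dd_i$ on $R((u))\otimes_RD$ and
on $D((u))$. Both are resolutions of $R((u))$ placed in degree $n$, and the
map induces the identity on it.

For $P=M[\dt]^f$ we obtain a quasi-isomorphism of complexes of
$\Kh\lan t\ran$-modules
$$\DR\bigl(M\otimes_RR((u))^f\bigr)\simto\DR(\mu_fM).\leqno(3.1.2)$$

\sub{3.2.~Passage to the special fiber.}
Assume that $R$ is $f$-adically complete and $M$ is holonomic. We show that
$$\DR(M)\cong{\rm Cone}\bigl(\dt:\DR(P^0)\to\DR(P^{-1})\bigr),
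\leqno(3.2.1)$$
by the usual argument for restrictions of D-modules, compare [LaSc].

Let $\DR'$ denote the de Rham complex in the variables $x,t$. The operator
$\dt$ is injective on $P$ with cokernel $M$, so
$\DR'(P)\cong\DR(M)[-1]$. By completeness $R[[t]]=R[[t-f]]$. As $t-f$ is
locally nilpotent on $P$, this gives $P=R[[t]]\otimes_{R[t]}P$. Hence
$$\DR'(P)[n+1]\cong R[[t]]\otimes^{\mathbf L}_{D'}P,$$
where $R[[t]]$ is a right $D'$-module by means of $dx\wedge dt$.

The Rees ring of $(D',V)$ is noetherian. So $(P,V)$ has a strict resolution
$P_{\bullet}$ by finite sums of shifted copies of $(D',V)$. The terms of
$Q=R[[t]]\otimes_{D'}P_{\bullet}$ are finite sums of copies of $R[[t]]$.
Their shifted $t$-adic filtrations define a complete exhaustive filtration
$V$ of $Q$. The complex $\Gr_V^aQ$ is the part of degree $a$ of
$R[t]\otimes_{D'}^{\mathbf L}\Gr_VP$, that is,
$$\Gr_V^aQ\cong{\rm Cone}\bigl(\dt:\DR(\Gr_V^{a+1}P)\to
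\DR(\Gr_V^aP)\bigr)[n].$$
By (1.4.1) this is acyclic for $a\ne-1$, and for $a=-1$ only
$P^0\to P^{-1}$ contributes. So the maps
$Q\leftarrow V^{-1}Q\to\Gr_V^{-1}Q$ are quasi-isomorphisms, which proves
(3.2.1).

Let $R'$ be an admissible flat extension of $R$ which is $f$-adically
complete and has the same coordinates. The same resolution $P_{\bullet}$
gives (3.2.1) for $R'\otimes_RM$, by a chain of quasi-isomorphisms
functorial in $R'$. This will be used in (4.1).

\sub{3.3.~Finiteness.}
Let $R$ be the completion of a smooth affine algebra $A$ along
$I=(g_1,\dots,g_r)$, and let $M$ be holonomic. Apply (3.2.1) with $f=g_1$,
then to the two resulting modules with $f=g_2$, and so on. At each step the
modules are holonomic by (2.3), and the functions already used remain
locally nilpotent on them. Thus $\DR(M)$ is a finite iterated cone of
complexes $\DR(M')$ with $M'$ holonomic and $I$-torsion.

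Such an $M'$ is also a holonomic module over the ring of differential
operators of $A$, with the same good filtrations and the same de Rham
complex. Its de Rham cohomology is finite dimensional by Bernstein's
theorem, see [HTT, Th.~3.2.3]. So $\DR(M)$ has finite dimensional
cohomology. For $R=\kk[[x]]$ this is van den Essen's theorem [vdE]. By the
Mayer-Vietoris sequence, $H^i_{\DR}(X,\M)$ is finite dimensional for any
holonomic $\M$ on a smooth formal scheme $X$.

\sub{3.4.~Proof of Corollary~1 and Theorem~1.}
By (3.1.2) and Theorem~2, the twisted de Rham complex is quasi-isomorphic
to a direct sum of complexes $\DR\bigl(\Psi((z))\bigr)$. Here $\Psi$ is
$\phi_{f-c}\M$, with $z=u$, or $\psi^W_{f-c}\M$. Locally on $X$ the
operator $S$ or $N$ acts on $\Psi$ through a finite dimensional quotient
$C$ of a polynomial ring. Let $E$ be $\EE(C,S)_c$ or $\EE^W(C,N)_c$
accordingly. It is a $\Kh\lan t\ran$-module which is free over $C$, and
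$$\Psi\otimes_{\kk}\kk((z))=\Psi\otimes_CE\subset\Psi((z))$$
is a $\Kh\lan t\ran$-submodule.

This inclusion induces a quasi-isomorphism of de Rham complexes. Indeed,
the functor $H\mapsto H((z))$ on vector spaces is exact, and agrees with
$H\otimes\kk((z))$ in finite dimension. So it suffices that the complex of
sections of $\DR(\Psi)$ have finite dimensional cohomology on a fundamental
system of neighborhoods of each point. For formal schemes this is (3.3).
For complex manifolds it holds on small closed balls, by Cartan's Theorem~B
and Kashiwara's constructibility theorem [HTT, Th.~4.6.3]. Corollary~1
follows.

In Theorem~1 the space $X$ is noetherian. So there are finitely many
summands, $C$ can be chosen globally, and cohomology commutes with
$\otimes_CE$. We get
$$H^i\bigl(X,\DR(\Psi)\otimes_CE\bigr)=H^i_{\DR}(X,\Psi)\otimes_CE.$$
By (3.3) this is the corresponding summand in Theorem~1, and it is finite
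dimensional over $\Kh$. This completes the proof of Theorem~1.

\sub{Examples~3.5.} Let $X={\mathbf A}^1$ with coordinate $x$.

(i) Take $f=x$ and $\M=\OO_X[x^{-1}]e^{1/x^q}$ with $q\ge1$. All
$\phi_{f-c}\M$ vanish. The only nonzero irregular nearby cycle module
occurs for $c=0$ and $W=\kk((t))e^{1/t^q}$, and it is $\D_X/\D_Xx$. The
twisted cohomology is thus $\F W$, of dimension $q+1$, in degree $1$.

(ii) Take $\kk=\C$, $f=0$ and $\M=\OO_Xe^x$. Then $\phi_f\M=\M$, and both
sides of Theorem~1 vanish. But the associated local system is constant, and
its topological vanishing cohomology is not zero.

\sect{4. Formal functions and closed forms}
We prove Theorem~3 by reducing it to a statement about exponential twists,
which is checked on a resolution. Corollary~2 is proved at the end.

\sub{4.1.~Reduction of Theorem~3.}
For $\kk=\C$, let $\OO^{\an}$ be the structure sheaf on $Z^{\an}$ of the
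formal analytic space associated with $X$. Let $\DR^{\an}(\M)$ be the de
Rham complex of $\OO^{\an}\otimes\M$. If $X={\rm Spf}\,R$ with $R$ the
completion of $A$ along $I$, the stalks of $\OO^{\an}$ are inductive limits
of the $I$-adic completions $R_{\Delta}$ of rings $\OO(\Delta)$. These are
admissible, and flat over $R$ by the local criterion of flatness.

By the last remark in (3.2), the d\'evissage (3.3) applies to $\DR^{\an}$
too. Kashiwara's theorem then shows that $\DR^{\an}(\M)$ is constructible
for every holonomic $\M$.

Suppose that $X$ is the completion of $X'$, and that $f$ extends to a
holomorphic function $f'$ near $Z^{\an}$. By flat base change,
$\OO^{\an}\otimes\phi_{f-c}\OO_X$ is the tensor product of $\OO^{\an}$ with
the regular holonomic module $\phi_{f'-c}\OO_{X'^{\an}}$. For a regular
holonomic module, this operation does not change the restriction of the de
Rham complex to $Z^{\an}$, see [KaKa]. By [Kas], [Mal] we thus obtain the
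restriction of the topological vanishing cycles.

In view of Theorem~1, two assertions remain, and both are local for the
Zariski topology. For (i) we need the acyclicity of
$\DR(\psi^W_{f-c}M)$ when $M$ is a vector bundle with connection. For (ii)
we need that $\phi_{f-c}R$ {\it satisfies comparison}, where we say this of
a holonomic $M$ if
$$\DR(M)\to\R\Gamma\bigl(Z^{\an},\DR^{\an}(M)\bigr)$$
is a quasi-isomorphism. The module $R$ satisfies comparison by
[Ha, Ch.~IV, Th.~1.1].

We may take $c=0$. The modules $\phi_fM$ and $\psi_f^WM$ are $f$-torsion,
so they do not change if $R$ is replaced by its $f$-adic completion. Hence
we may assume $f\in IR$. We may also assume that $R$ is a domain and
$f\ne0$, since $\phi_0M=M$ and $\psi_0^WM=0$. For $e\ge1$ and
$g\in\kk[z^{-1}]$, put
$$R_e=R[z]/(z^e-f),\qquad
M_{e,g}=\bigl(M\otimes_RR_e[z^{-1}],\ \nabla+e\,g\,dz/z\bigr).$$
In (4.2) we shall prove the following.

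\ms\noindent(4.1.1)\quad If $M$ is a vector bundle with connection and $g$
is not constant, then $\DR(M_{e,g})$ is acyclic.

\ms\noindent(4.1.2)\quad If $\kk=\C$, then $R_{e,0}$ satisfies comparison,
and so does $R_{1,\al}$ for $\al\notin\Q$.
\ms
These imply Theorem~3. For $W$ as in (1.2.1) we have $M_W=M_{e,-g}$. Since
$t$ is bijective on $P_W$, the isomorphism (3.2.1) reads
$$\DR(M_W)\cong{\rm Cone}\bigl(N:\DR(\psi_f^WM)\to\DR(\psi_f^WM)\bigr).
\leqno(4.1.3)$$
A complex on which a nilpotent endomorphism is a quasi-isomorphism is
acyclic. So (4.1.1) gives (i).

For (ii), note that $R_{1,\al}$ satisfies comparison for all $\al$, because
for rational $\al$ it is a direct summand of some $R_{e,0}$. The
isomorphism (4.1.3) is compatible with its analogue for $\DR^{\an}$.
Applying the remark on nilpotent endomorphisms to the cone of the
comparison map, we see that $\psi_f^WR$ satisfies comparison whenever $W$
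has slope $0$. Let $P=R[\dt]^f$. By (1.4.1) and (1.4.2), the $P^{\al}$ with
$\al\notin\Z_{<0}$ are modules of this form. Finally $P^{-1}$ satisfies
comparison by (3.2.1), since $P^0$ and $R$ do. Hence so does $\phi_fR$.

\sub{4.2.~Calculation on a resolution.}
The ring $R$ is excellent [Va]. The scheme ${\rm Spec}\,R_e$ is reduced,
and is \'etale over ${\rm Spec}\,R$ where $z\ne0$. By [Tem, Th.~1.1],
applied after blowing up $I$, there is a projective morphism
$Y\to{\rm Spec}\,R_e$ with the following properties. It is an isomorphism
over $\{z\ne0\}$, the scheme $Y$ is regular, and
$E=\{z=0\}_{\rm red}=\bigcup_jE_j$ is a divisor with simple normal
crossings. Moreover the reduced inverse image $E'$ of $V(I)$ is a union of
components of $E$.

On a chart ${\rm Spec}\,R[w]/J$ of $Y$, define $\Omega_Y^1$ as the free
module on the $dx_i$ and $dw_l$ modulo $dJ$. A closed point $y$ of $Y$ has
residue field $\kk$, and the fiber of $\Omega^1_Y$ at $y$ is
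${\mathfrak m}_y/{\mathfrak m}_y^2$. This has dimension at most $n$, which
is the generic rank. So $\Omega_Y^1$ is locally free, and the differentials
of a regular system of parameters form a basis. The logarithmic complex
$\Omega_Y^{\bullet}(\log E)$ is then defined as usual.

Fix a finite affine covering of $Y$, and write $\check C(-)$ for the total
\v Cech complex. Since $\{z\ne0\}$ is affine, $\DR(M_{e,g})$ is
quasi-isomorphic to $\check C$ of $\Omega_Y^{\bullet}(*E)\otimes M$, with
differential $\nabla+e\,g\,dz/z$.

\ms\noindent{\it Proof of} (4.1.1). Let $q>0$ be the degree of $g$. The
last complex of sheaves is the union of the subcomplexes $\K_a$ $(a\in\Z)$
with
$$\K_a^p=z^{a-pq}\,\Omega_Y^p(\log E)\otimes M.$$
On $\K_a/\K_{a+1}$ the differential is a nonzero constant times
$z^{-q}\,dz/z\,\wedge$. The form $dz/z$ vanishes nowhere along $E$ as a
section of $\Omega_Y^1(\log E)$, so this quotient is acyclic. As $R_e$ is
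$z$-adically complete, the theorem on formal functions, applied to each
$\K_a^p$, shows that
$$\check C(\K_a)\to\varprojlim_b\check C(\K_a/\K_b)$$
is a quasi-isomorphism. The target is the limit of a surjective system of
acyclic complexes. So every $\check C(\K_a)$ is acyclic, and so is their
union.

\ms\noindent{\it Proof of} (4.1.2). Now $M=R$, and $g=\al$ is zero or
irrational. For a divisor $\Sigma$ supported on $E$, put
$\K(\Sigma)=\Omega_Y^{\bullet}(\log E)(\Sigma)$ and $\K=\K(0)$. These
complexes and their subquotients below are differential graded modules over
$\Omega_R^{\bullet}$. So for $R'=R$, $R_{\Delta}$ or $\OO^{\an}$ we can
form
$$\check C'(-):=\Omega_{R'}^{\bullet}\otimes_{\Omega_R^{\bullet}}
\check C(-)=R'\otimes_R\check C(-).$$
By flatness this functor is exact, and
$\check C'\bigl(\Omega_Y^{\bullet}(*E)\bigr)$ is quasi-isomorphic to
$\DR(R'\otimes_RR_{e,\al})$.

Let $m$ be the multiplicity of $E_j$ in $\Sigma$. On
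$\K(\Sigma)/\K(\Sigma-E_j)$, let $\iota$ be the contraction with the
residue along $E_j$. It is linear over $\OO_Y$ and kills the $dx_i$, so it
extends to $\check C'$. Cartan's formula gives
$$d\iota+\iota d=e\,\al\,{\rm ord}_{E_j}(z)-m.$$
Thus $\check C'$ of this quotient is acyclic unless $\al=m=0$.

It follows that
$\check C'(\K)\to\check C'\bigl(\Omega_Y^{\bullet}(*E)\bigr)$ is a
quasi-isomorphism, and that $\check C'\bigl(\K(-E')/\K(-bE')\bigr)$ is
acyclic for $b\ge1$. The rings $R$ and $R_{\Delta}$ are $I$-adically
complete. As above, the theorem on formal functions over these rings shows
that $\check C'(\K(-E'))$ is acyclic. The same holds for $R'=\OO^{\an}$, by
passing to stalks. We obtain, functorially in $R'$,
$$\DR(R'\otimes_RR_{e,\al})\cong\check C'(\K\otimes\OO_{E'}).$$
If $\al$ is irrational, the right-hand side is acyclic, and we are done.

Let $\al=0$. The Mayer-Vietoris sequence resolves $\K\otimes\OO_{E'}$ by
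the complexes $\K\otimes\OO_{Y'}$, where $Y'$ runs through the
intersections of components of $E'$. Each $Y'$ is a smooth complex variety,
projective over $Z$. The residues along the components containing $Y'$
define a finite filtration of $\K\otimes\OO_{Y'}$. Its graded pieces are
sums of shifts of $\Omega_{Y'}^{\bullet}(\log E'')$, where $E''$ is the
trace on $Y'$ of the other components of $E$.

For this last complex, $\check C$ computes the algebraic de Rham cohomology
of $Y'\setminus E''$. By relative GAGA, $\check C'$ with $R'=\OO^{\an}$
computes the direct image on $Z^{\an}$ of the analytic logarithmic complex.
The comparison map is thus a quasi-isomorphism by the theorem of
Grothendieck and Deligne [De1]. This proves (4.1.2), and with it Theorem~3.

\sub{4.3.~Proof of Corollary~2.}
The variety $\Ch(\M)$ is conic and Lagrangian, so the canonical $1$-form
vanishes on each of its smooth subvarieties. Hence $\omega$ vanishes on the
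smooth part of $Z$, and its local holomorphic primitives are locally
constant on $Z^{\an}$. Those which vanish on $Z^{\an}$ glue to a primitive
near $Z^{\an}$. By [Ha, Ch.~IV, Th.~1.1], the class of $\omega$ in
$H^1(\widehat X,\Omega_{\widehat X}^{\bullet})$ is then zero. So
$\omega=df$ on $\widehat X$. The function $f$ is locally constant on $Z$,
and is unique if we require it to vanish there.

By Theorem~1 it remains to see that completion along $Z$ does not change
the twisted de Rham complex, up to quasi-isomorphism. We work on an affine
open set ${\rm Spec}\,A$. Let $I$ be the ideal of $Z$, and $R$ the
$I$-adic completion of $A$. Define $L_0\subset M[u,u^{-1}]$ as in (2.1),
with $\omega$ in place of $df$.

Let $m$ be one of the chosen generators, and let $Q$ be an operator of
order $d$ which annihilates $m$ in $M$. In the twisted module this gives
$u^dQ(x,\dd+u^{-1}\omega)\,m=0$. Hence $\sigma(Q)(x,\omega)\,m\in uL_0$,
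where $\sigma(Q)$ is the principal symbol. As $Q$ varies, the common zeros
of the functions $\sigma(Q)(x,\omega)$ lie in $Z$. So $L_0/uL_0$ is
$I$-torsion.

Consequently $L_0/u^bL_0=R\otimes_A(L_0/u^bL_0)$ for all $b$, and $L_0$ and
$R\otimes_AL_0$ have the same $u$-adic completion. The right-hand side of
(3.1.1) for the twisted module is therefore the same over $A$ and over $R$.
Applying (3.1.1) over both rings, we obtain Corollary~2.

\begin{thebibliography}{KoSo2}
\bibitem[Ar]{Ar} D.~Arinkin, Fourier transform and middle convolution for
irregular D-modules, arXiv:0808.0699.
\bibitem[Be]{Be} V.~G.~Berkovich, Complex analytic vanishing cycles for
formal schemes, preprint.
\bibitem[Bj]{Bj} J.-E.~Bj\"ork, Analytic D-modules and applications,
Kluwer, 1993.
\bibitem[BlEs]{BlEs} S.~Bloch and H.~Esnault, Local Fourier transforms and
rigidity for D-modules, Asian J. Math. 8 (2004).
\bibitem[DGS]{DGS} A.~D'Agnolo, S.~Guillermou and P.~Schapira, Regular
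holonomic $\D[[\hbar]]$-modules, Publ. RIMS 47 (2011).
\bibitem[De1]{De1} P.~Deligne, \'Equations diff\'erentielles \`a points
singuliers r\'eguliers, Lecture Notes in Math. 163, 1970.
\bibitem[De2]{De2} P.~Deligne, Letter to B.~Malgrange (1983), in
Singularit\'es irr\'eguli\`eres, Documents Math. 5, Soc. Math. France,
2007.
\bibitem[Fr]{Fr} J.~Frisch, Points de platitude d'un morphisme d'espaces
analytiques complexes, Invent. Math. 4 (1967).
\bibitem[Ga]{Ga} R.~Garc\'\i a L\'opez, Microlocalization and stationary
phase, Asian J. Math. 8 (2004).
\bibitem[GuSa]{GuSa} S.~Gunningham and P.~Safronov, Skein modules via
perverse sheaves, arXiv:2612.40928.
\bibitem[Ha]{Ha} R.~Hartshorne, On the De Rham cohomology of algebraic
varieties, Publ. Math. IHES 45 (1975).
\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki, D-modules,
perverse sheaves, and representation theory, Birkh\"auser, 2008.
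\bibitem[Kas]{Kas} M.~Kashiwara, Vanishing cycle sheaves and holonomic
systems of differential equations, Lecture Notes in Math. 1016, 1983.
\bibitem[KaKa]{KaKa} M.~Kashiwara and T.~Kawai, On holonomic systems of
microdifferential equations III, Publ. RIMS 17 (1981).
\bibitem[KaSc]{KaSc} M.~Kashiwara and P.~Schapira, Deformation quantization
modules, Ast\'erisque 345 (2012).
\bibitem[KoSo1]{KoSo1} M.~Kontsevich and Y.~Soibelman, Cohomological Hall
algebra, exponential Hodge structures and motivic Donaldson-Thomas
invariants, Commun. Number Theory Phys. 5 (2011).
\bibitem[KoSo2]{KoSo2} M.~Kontsevich and Y.~Soibelman, Holomorphic Floer
theory I: exponential integrals in finite and infinite dimensions,
arXiv:2402.07343.
\bibitem[LaSc]{LaSc} Y.~Laurent and P.~Schapira, Images inverses des
modules diff\'erentiels, Compositio Math. 61 (1987).
\bibitem[Le]{Le} A.~H.~M.~Levelt, Jordan decomposition for a class of
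singular differential operators, Ark. Mat. 13 (1975).
\bibitem[Mal]{Mal} B.~Malgrange, Polyn\^omes de Bernstein-Sato et
cohomologie \'evanescente, Ast\'erisque 101--102 (1983).
\bibitem[MeNa]{MeNa} Z.~Mebkhout and L.~Narv\'aez-Macarro, La th\'eorie du
polyn\^ome de Bernstein-Sato pour les alg\`ebres de Tate et de
Dwork-Monsky-Washnitzer, Ann. Sci. \'Ecole Norm. Sup. 24 (1991).
\bibitem[Ra]{Ra} F.~R\k{a}czka, Holonomic D-modules on rigid analytic
varieties, arXiv:2405.03028.
\bibitem[Sab1]{Sab1} C.~Sabbah, On a twisted de Rham complex, II,
arXiv:1012.3818.
\bibitem[Sab2]{Sab2} C.~Sabbah, Introduction to Stokes structures, Lecture
Notes in Math. 2060, 2013.
\bibitem[SaSa]{SaSa} C.~Sabbah and M.~Saito, Kontsevich's conjecture on an
algebraic formula for vanishing cycles of local systems, Algebr. Geom. 1
(2014), 107--130.
\bibitem[Sch]{Sch} K.~Schefers, Derived $V$-filtrations and the
Kontsevich-Sabbah-Saito theorem, arXiv:2310.09979.
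\bibitem[St]{St} J.~Steenbrink, Limits of Hodge structures, Invent. Math.
31 (1976).
\bibitem[Tem]{Tem} M.~Temkin, Desingularization of quasi-excellent schemes
in characteristic zero, Adv. Math. 219 (2008).
\bibitem[Tey]{Tey} J.-B.~Teyssier, A boundedness theorem for nearby slopes
of holonomic D-modules, arXiv:1503.02205.
\bibitem[Va]{Va} P.~Valabrega, On the excellent property for power series
rings over polynomial rings, J. Math. Kyoto Univ. 15 (1975).
\bibitem[vdE]{vdE} A.~van den Essen, The cokernel of the operator
$\dd/\dd x_n$ acting on a $\D_n$-module, II, Compositio Math. 56 (1985).
\end{thebibliography}
\end{document}
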